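\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\ue}{\approx_{\mathrm{u}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{questione}{Question}

\title[A direct construction of Rokhlin actions]{A direct construction of Rokhlin actions on UHF-absorbing \cstar-algebras}
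\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{46L55, 46L40}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Barlak and Szab\'o: if $G$ is a finite group and $A$ is a separable \cstar-algebra absorbing $M_{|G|^\infty}$, then each homomorphism $G\to\Aut(A)/_{\ue}$ is induced by a Rokhlin action. Starting from arbitrary representatives in $\Aut(A)$, we use one explicit matrix formula to make them almost multiplicative, and repeating this step produces a Cauchy sequence that converges to an action. No inductive limit model for $A$ and no Elliott intertwining is needed. The argument also removes the original hypothesis that $A$ be unital, stable or of stable rank one.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\noindent
Classifying group actions on a \cstar-algebra involves both a uniqueness problem and an existence problem. For Rokhlin actions of a finite group $G$ on a separable \cstar-algebra $A$, uniqueness is settled by work of Izumi \cite{Izumi}, Nawata \cite{Nawata} and Gardella--Santiago \cite{GardSant}: such an action is determined up to conjugacy by the approximate unitary equivalence classes of its automorphisms. The matching existence problem reads as follows.

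\begin{questione}
Which homomorphisms $G\to\Aut(A)/_{\ue}$ are induced by Rokhlin actions?
\end{questione}

The related problem of realizing a given action on the $K$-theory of a UCT Kirchberg algebra was treated in \cite{BKP} for $\IZ_2$, in \cite{Sp} for groups of prime order, and in \cite{Kat} for groups with cyclic Sylow subgroups. Izumi \cite{Izumi2} determined which modules arise from Rokhlin actions on these algebras, and Gir\'on Pacheco and Szab\'o \cite{GPS} recently extended this to $G$-kernels. For algebras that need not be classifiable, Barlak and Szab\'o \cite[2.3]{BS} proved the following theorem, assuming in addition that $A$ is unital, stable or of stable rank one.

\begin{theoreme}[\ref{range}]
Suppose that $G$ is a finite group and that $A$ is a separable \cstar-algebra with $A\cong M_{|G|^\infty}\otimes A$. Then every homomorphism $G\to\Aut(A)/_{\ue}$ is induced by a Rokhlin action $G\curvearrowright A$.
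\end{theoreme}

The proof in \cite{BS}, which is the only earlier one that we know of, builds two auxiliary inductive limits. One Elliott intertwining identifies the first of them with $A$, and another identifies it with the second, which carries a shift action. This action is then traced back through both isomorphisms. The purpose of this note is to give a simpler proof that dispenses with both inductive limits and both intertwinings. It consists of one perturbation lemma and a Cauchy sequence, and it uses only textbook facts about UHF algebras.

The idea is already visible for $G=\IZ_2$. Let $\beta\in\Aut(A)$ satisfy $\beta^2\ue\id_A$, and choose a unitary $u$ for which $\ad(u)\circ\beta$ is close to $\beta^{-1}$. On diagonal matrices, the automorphism
\[
\ad\begin{pmatrix}0&u\\ \eins&0\end{pmatrix}\circ(\id_{M_2}\otimes\beta)
\]
is close to the map $\diag(x,y)\mapsto\diag(\beta^{-1}(y),\beta(x))$, which is an exact involution. On $\diag(x,x)$, this involution differs from $\id_{M_2}\otimes\beta$ by $\|\beta^{-1}(x)-\beta(x)\|$. So the new error is as small as we like, while the size of the correction is controlled by the old error. UHF-absorption takes us back from $M_2\otimes A$ to $A$, where the step can be repeated.

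Several ingredients have precedents. The matrices that we use are those of the stabilization trick of Sutherland \cite{Suth} and Packer--Raeburn \cite{PR}, although our unitaries satisfy no cocycle identity. Twisting diagonal matrices by the given automorphisms is also the starting point of \cite[2.2]{BS}. Iterating a correction that is bounded by the previous error is familiar from Ocneanu's cohomology vanishing \cite{Ocneanu}. It is used in a form close to ours in \cite[5.1]{Izumi} and \cite[Section 3]{GardSant}, where two actions are given and a $*$-homomorphism between them is made equivariant. Finally, tensoring with a model action is a standard way to obtain the Rokhlin property, see \cite[Section 2]{GardSant}. We point out that the inductive limit model of \cite{BS} has further uses there, concerning crossed products and dual actions, which we do not revisit.

The first section fixes notation and records an elementary lemma on UHF algebras. The second section contains the proof of the theorem and some consequences.

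\section{Preliminaries}

\begin{nota}
The following conventions are in force below.
\begin{itemize}
\item $G$ is a finite group, and all \cstar-algebras called $A$ or $B$ are separable.
\item $M=M_{|G|}$ has matrix units $\{e_{g,h}\}_{g,h\in G}$, and $\lambda(g)=\sum_{h\in G}e_{gh,h}$.
\item $D=\bigotimes_{\IN}M=M_{|G|^\infty}$. Matrix algebras count as UHF algebras.
\item $\tilde B=B+\IC\eins$, taken inside the multiplier algebra $\CM(B)$.
\item Composition of $*$-homomorphisms is often written as juxtaposition, and their convergence is meant pointwise in norm. Since they are contractive, composition is jointly continuous.
\end{itemize}
\end{nota}

\begin{defi}[see {\cite[3.1]{Nawata}}]
Put $A_\infty=\ell^\infty(\IN,A)/c_0(\IN,A)$, and let $F_\infty(A)$ be the quotient of $A_\infty\cap A'$ by the two-sided annihilator of $A$. An action $\gamma: G\curvearrowright A$ is a Rokhlin action if $F_\infty(A)$ contains projections $\{p_g\}_{g\in G}$ with sum $\eins$ such that the automorphism induced by $\gamma_g$ sends $p_h$ to $p_{gh}$ for all $g,h\in G$.
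\end{defi}

\begin{defi}
For $*$-homomorphisms $\varphi,\psi: A\to B$, we write $\varphi\ue\psi$ if $\ad(u_n)\varphi\to\psi$ for some sequence of unitaries $u_n\in\tilde B$.
\end{defi}

After multiplying by scalars, one may take $u_n\in\eins+B$. The relation $\ue$ is an equivalence relation, its classes are closed, and it is preserved by composition on either side.

The next lemma is standard for unital algebras. We include the proof to show that unitaries in the unitization always suffice.

\begin{lemma}\label{uhf}
\leavevmode
\begin{enumerate}
\item If $\varphi,\psi: N_0\to N$ are unital $*$-homomorphisms between UHF algebras, then $\varphi\otimes\id_B\ue\psi\otimes\id_B$ for every $B$.
\item Suppose that $A\cong D\otimes A$, and let $N=M$ or $N=D$. Then the embedding $\iota: A\to N\otimes A$, $\iota(x)=\eins\otimes x$, is a limit of isomorphisms $\theta: A\to N\otimes A$ satisfying $\theta\ue\iota$.
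\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any two unital embeddings of a matrix algebra into $N$ are unitarily equivalent, so $\varphi\ue\psi$. Every unitary in $N$ is a product of exponentials. It therefore suffices to show that $\ad(e^{ib})\otimes\id_B\ue\id_{N\otimes B}$ for $b=b^*\in N$. If $(a_n)$ is an approximate unit of $B$, then the bounded sequence $b\otimes a_n$ converges strictly to $b\otimes\eins$. Hence the unitaries $e^{i(b\otimes a_n)}\in\eins+N\otimes B$ converge strictly to $e^{ib}\otimes\eins$, which gives the claim.

(2) Write $A=D\otimes B$ and choose an isomorphism $\varphi: D\to N\otimes D$. By (1), we have $\varphi\otimes\id_B\ue\iota$. So $\iota$ is a limit of isomorphisms of the form $\ad(u)(\varphi\otimes\id_B)$ with $u\in\eins+N\otimes A$, and each of these is equivalent to $\iota$.
\end{proof}

\section{Existence of Rokhlin actions by successive corrections}
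\noindent
We first introduce a number that measures how far a family of automorphisms is from being an action, and then show how to make it small.

\begin{nota}\label{metric}
Fix a compact set $K\subset A$ with dense linear span, for instance $\{0\}\cup\{x_n/n \mid n\geq1\}$ for a dense sequence $(x_n)$ in the unit ball. For $*$-homomorphisms $\varphi,\psi: A\to B$, put
\[
d(\varphi,\psi)=\max_{x\in K}\|\varphi(x)-\psi(x)\|.
\]
Since $*$-homomorphisms are contractive, $d$ is a complete metric that induces pointwise convergence. The defect of a family $\beta=\{\beta_g\}_{g\in G}\subset\Aut(A)$ is
\[
\delta(\beta)=\max_{g,h\in G}d(\beta_{gh}\beta_h^{-1},\beta_g).
\]
\end{nota}

\begin{lemma}\label{step}
Suppose that $A\cong D\otimes A$ and that $\{\beta_g\}_{g\in G}\subset\Aut(A)$ satisfies $\beta_g\beta_h\ue\beta_{gh}$ for all $g,h\in G$. For every $\eps>0$, there is a family $\{\beta'_g\}_{g\in G}\subset\Aut(A)$ such that for all $g\in G$,
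\[
\delta(\beta')<\eps,\qquad d(\beta'_g,\beta_g)<\delta(\beta)+\eps,\qquad \beta_g'\ue\beta_g.
\]
\end{lemma}
\begin{proof}
Let $C\subset M\otimes A$ be the algebra of diagonal matrices. It contains the image of the embedding $\iota: A\to M\otimes A$, $\iota(x)=\eins\otimes x$. The formula
\[
\alpha_g(e_{h,h}\otimes x)=e_{gh,gh}\otimes\beta_{gh}\beta_h^{-1}(x)
\]
defines an action $\alpha: G\curvearrowright C$, because $(\beta_{fgh}\beta_{gh}^{-1})(\beta_{gh}\beta_h^{-1})=\beta_{fgh}\beta_h^{-1}$. Comparing diagonal entries gives
\[
d(\alpha_g\iota,\iota\beta_g)=\max_{h\in G}d(\beta_{gh}\beta_h^{-1},\beta_g)\leq\delta(\beta).
\]

By hypothesis, there are unitaries $u^{(k)}_{g,h}\in\eins+A$ with $\ad(u^{(k)}_{g,h})\beta_g\to\beta_{gh}\beta_h^{-1}$ as $k\to\infty$. Define automorphisms of $M\otimes A$ by
\[
\tau^{(k)}_g=\ad\Bigl(\sum_{h\in G}e_{gh,h}\otimes u^{(k)}_{g,h}\Bigr)\circ(\id_M\otimes\beta_g).
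\]
The matrix in this formula is the product of $\lambda(g)\otimes\eins$ and a unitary in $\eins+C$, so $\tau_g^{(k)}\ue\id_M\otimes\beta_g$ by \ref{uhf}(1). Since
\[
\tau_g^{(k)}(e_{h,h}\otimes x)=e_{gh,gh}\otimes\ad(u^{(k)}_{g,h})\beta_g(x),
\]
we have $\tau^{(k)}_g\to\alpha_g$ on $C$. The inverses converge on $C$ as well, because for $y\in C$,
\[
\|(\tau^{(k)}_h)^{-1}(y)-\alpha_h^{-1}(y)\|=\|y-\tau_h^{(k)}(\alpha_h^{-1}(y))\|\to0.
\]
Consequently $\tau^{(k)}_{gh}(\tau^{(k)}_h)^{-1}\to\alpha_{gh}\alpha_h^{-1}=\alpha_g$ on $C$. For sufficiently large $k$, the family $\tau=\tau^{(k)}$ thus satisfies, for all $g,h\in G$,
\begin{equation}\tag{$*$}\label{three}
d(\tau_{gh}\tau_h^{-1}\iota,\tau_g\iota)<\eps,\qquad
d(\tau_g\iota,\iota\beta_g)<\delta(\beta)+\eps,\qquad
\tau_g\iota\ue\iota\beta_g.
\end{equation}

Fix this $\tau$. The finitely many inequalities in \eqref{three} are open conditions on $\iota$, and the last relation depends only on the $\ue$-class of $\iota$. By \ref{uhf}(2), all of \eqref{three} therefore remains true with some isomorphism $\theta: A\to M\otimes A$ in place of $\iota$. Composing on the left with the isometry $\theta^{-1}$ gives the three assertions for $\beta'_g=\theta^{-1}\tau_g\theta$.
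\end{proof}

The existence theorem follows by iteration.

\begin{theorem}[cf.\ {\cite[2.3]{BS}}]\label{range}
Suppose that $G$ is a finite group and that $A$ is a separable \cstar-algebra with $A\cong M_{|G|^\infty}\otimes A$. If $\{\beta_g\}_{g\in G}\subset\Aut(A)$ satisfies $\beta_g\beta_h\ue\beta_{gh}$ for all $g,h\in G$, then some Rokhlin action $\gamma: G\curvearrowright A$ satisfies $\gamma_g\ue\beta_g$ for all $g\in G$.
\end{theorem}
\begin{proof}
Choose numbers $\eps_n>0$ with $\sum_{n\geq1}\eps_n<\infty$. Starting from $\beta^{(0)}=\beta$, repeated use of \ref{step} yields families $\beta^{(n)}$ of automorphisms with
\[
\delta(\beta^{(n)})<\eps_n,\qquad d(\beta^{(n)}_g,\beta^{(n-1)}_g)<\delta(\beta^{(n-1)})+\eps_n,\qquad \beta^{(n)}_g\ue\beta_g
\]
for $n\geq 1$. (The last relation ensures that the lemma applies again.) These distances are summable, so $\beta_g^{(n)}$ converges to a $*$-endomorphism $\sigma_g\ue\beta_g$. Since the defects tend to zero, we also have
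\[
\beta^{(n)}_{gh}(\beta^{(n)}_h)^{-1}\to\sigma_g\quad\text{for all } g,h\in G.
\]
Taking $g=1$ gives $\sigma_1=\id_A$, and composing on the right with $\beta_h^{(n)}\to\sigma_h$ gives $\sigma_{gh}=\sigma_g\sigma_h$. Hence $\sigma$ is an action by automorphisms.

To obtain the Rokhlin property, consider the action $\mu_g=\bigotimes_{\IN}\ad(\lambda(g))$ on $D$. Let $p_h^{(n)}\in D$ be the copy of $e_{h,h}$ in the $n$-th tensor factor, and let $(a_n)$ be an approximate unit of $A$. The sequences $(p^{(n)}_h\otimes a_n)_n$ define projections in $F_\infty(D\otimes A)$ with sum $\eins$. As $\mu_g(p_h^{(n)})=p_{gh}^{(n)}$ and $(\sigma_g(a_n))$ is again an approximate unit, they show that $\mu\otimes\sigma$ is a Rokhlin action.

Now let $\iota: A\to D\otimes A$ and an isomorphism $\theta\ue\iota$ be as in \ref{uhf}(2). Then $\gamma_g=\theta^{-1}(\mu_g\otimes\sigma_g)\theta$ defines a Rokhlin action on $A$, and
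\[
\gamma_g\ue\theta^{-1}(\mu_g\otimes\sigma_g)\iota=\theta^{-1}\iota\sigma_g\ue\sigma_g\ue\beta_g.\qedhere
\]
\end{proof}

\begin{rem}
The proof also locates the action: for every $\eps>0$, one can arrange that
\[
d(\gamma_g,\beta_g)<\delta(\beta)+\eps\quad\text{for all } g\in G.
\]
Indeed, summing the distances gives $d(\sigma_g,\beta_g)\leq\delta(\beta)+2\sum_n\eps_n$, and $d(\gamma_g,\sigma_g)=d((\mu_g\otimes\sigma_g)\theta,\theta\sigma_g)$ tends to zero as $\theta\to\iota$.
\end{rem}

\begin{rem}
For general separable $A\cong D\otimes A$, Barlak and Szab\'o \cite[2.9]{BS} record a variant of \ref{range} in which the unitaries in both the hypothesis and the conclusion are taken from $\CM(A)$. The above argument proves this variant too: choose the unitaries $u_{g,h}^{(k)}$ in $\CM(A)$ and read $\ue$ accordingly.
\end{rem}

We close by combining \ref{range} with the uniqueness theorem mentioned in the introduction. This extends \cite[2.7]{BS} to all separable $M_{|G|^\infty}$-absorbing \cstar-algebras.

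\begin{theorem}[see {\cite[3.5]{Izumi}}, {\cite[3.5]{Nawata}} and {\cite[Section 3]{GardSant}}]\label{unique}
Two Rokhlin actions $\gamma,\gamma'$ of a finite group $G$ on a separable \cstar-algebra are conjugate whenever $\gamma_g\ue\gamma'_g$ for all $g\in G$.
\end{theorem}

\begin{cor}
For $G$ and $A$ as in \ref{range}, passing to $\ue$-classes gives a bijection from the conjugacy classes of Rokhlin actions $G\curvearrowright A$ onto the conjugacy classes of homomorphisms $G\to\Aut(A)/_{\ue}$.
\end{cor}
\begin{proof}
The map is onto by \ref{range}. If two Rokhlin actions $\gamma,\gamma'$ induce conjugate homomorphisms, then some $\varphi\in\Aut(A)$ satisfies $\varphi\gamma_g\varphi^{-1}\ue\gamma'_g$ for all $g\in G$. By \ref{unique}, the action $\gamma'$ is conjugate to $\varphi\gamma\varphi^{-1}$, and hence to $\gamma$.
\end{proof}

\end{document}
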